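\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\ZZ{\mathcal{Z}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\PP{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\jx{\langle x\rangle}
\def\jt{\langle t\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions of the 2D Ericksen--Leslie system]{Large global solutions of the undamped 2D hyperbolic liquid crystal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two dimensional hyperbolic Ericksen--Leslie system without damping. The viscous stress may be anisotropic, and the director may take values in any closed manifold, for instance $\mathbb S^2$. We prove global regularity and scattering for localized data of any size whose director energy is below that of every nonconstant harmonic sphere, under one weak coupling condition. It holds if the director energy is small, or the viscosity is large, or the inertia is small. The energy threshold is optimal, and integrable data give the linear decay rates. For the simplified system with all coefficients fixed, the same conclusions hold near every smooth, localized, rotationally symmetric datum, whatever its energy. These results extend the small data theorem of X.~Wang \cite{Wang} for $\mathbb S^1$-valued directors.
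\end{abstract}

\maketitle

\section{Introduction}

Let $\N\subset\R^n$ be a smooth compact submanifold without boundary. We consider the following system for a velocity $u(t,x)\in\R^2$ and a director $d(t,x)\in\N$, where $x\in\R^2$:
\be\label{sys}
\left\{\begin{array}{l}
\p_tu+\kappa(u\cdot\nabla u+\nabla p)=\kappa\,\nabla\cdot\big(\mu\,\nu(d)\DD u-\nabla d\otimes\nabla d\big),\qquad\nabla\cdot u=0,\\[2pt]
D_t^2d-\Delta d\perp T_d\N,\qquad D_t:=\p_t+\kappa u\cdot\nabla .
\end{array}\right.
\ee
Here $\DD u$ is the symmetric part of $\nabla u$ and $(\nabla d\otimes\nabla d)_{ij}=\p_id\cdot\p_jd$. The parameters satisfy
\[
0<\kappa\le1\le\mu .
\]
In the time variable $\kappa t$, the inertial constant is $\kappa^2$ and the viscosity is $\mu$. Finally, $\nu(y)$, $y\in\N$, is a smooth family of linear maps on symmetric $2\times2$ matrices such that, for some $c>0$,
\be\label{coer}
\nu(y)B:B\ge c|B|^2\qquad\text{whenever }\operatorname{tr}B=0 .
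\ee

The Ericksen--Leslie model without kinematic transport (see \cite{HJLZ}) has $\N=\mathbb S^1$ or $\mathbb S^2$ and
\[
\nu(d)B=\alpha_4B+\alpha_1(\hat d\cdot B\hat d)\,\hat d\otimes\hat d+\alpha_5(B\hat d\otimes\hat d+\hat d\otimes B\hat d),
\]
where $\hat d$ is the planar part of $d$. The simplified system of \cite{HJZ,Wang} is the case $\N=\mathbb S^1$, $\nu=2\,\mathrm{Id}$, $\kappa=\mu=1$.

\subsection{Previous results and the main difficulties}

Jiang--Luo \cite{JL} proved local well-posedness for the general hyperbolic model, and small data global existence when the director equation is damped. Damping is also assumed in their work \cite{JL2} on the zero inertia limit. Without damping, small data global regularity in 3D is due to Cai--Wang \cite{CW} and Huang--Jiang--Luo--Zhao \cite{HJLZ}. For the 2D simplified system with $\N=\mathbb S^1$ and small localized data, Huang--Jiang--Zhao \cite{HJZ} proved almost global existence. Wang \cite{Wang} then found a null structure in the velocity equation and obtained global existence, scattering and sharp decay.

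Without the fluid, \eqref{sys} is the energy critical wave map equation. Let $E_\N\in(0,\infty]$ be the least energy $\frac12\int|\nabla Q|^2$ of a nonconstant finite energy harmonic map $Q:\R^2\to\N$. Thus $E_{\mathbb S^1}=\infty$ and $E_{\mathbb S^2}=4\pi$. Sterbenz--Tataru \cite{ST1,ST2} proved that wave maps with energy below $E_\N$ are global and scatter; see also Lawrie--Oh \cite{LO}, and Wong \cite{Wong} for the pointwise decay of small wave maps. Cai--Wang \cite{CW} suggested that a threshold theorem may also hold for 2D inertial liquid crystals. We prove such a theorem for weak coupling.

Three difficulties arise beyond \cite{Wang}. A curved target adds a cubic term with borderline decay to the wave equation. An anisotropic stress need not commute with rotations. Lastly, the energy of the wave part in \cite{Wang} may grow like a power of $t$, and this power is small only because the data are small.

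\subsection{Main results}

Fix $d_*\in\N$, $N:=10^4$ and $\delta:=10^{-3}$. Let $\D$ be the set of data $\U=(u_0,d_0,d_1)=(u,d,D_td)|_{t=0}$ with $\nabla\cdot u_0=0$, $d_1\in T_{d_0}\N$, $d_0(x)\to d_*$ as $|x|\to\infty$, and
\[
\|\U\|_\D:=\|(u_0,\nabla d_0,d_1)\|_{H^{N+1}}+\|\jx^{1-\delta}(u_0,\nabla d_0,d_1)\|_{L^2}<\infty .
\]
The director energy is $\E(\U):=\frac12\int|\nabla d_0|^2+|d_1|^2$.

\begin{theorem}\label{main}
For every $M<\infty$ and $E<E_\N$ there are $\epsilon,C>0$, independent of $\kappa$ and $\mu$, with the following property. If
\be\label{hyp}
\|\U\|_\D\le M,\qquad\E(\U)\le E,\qquad\frac\kappa\mu\,\E(\U)\le\epsilon,
\ee
then \eqref{sys} has a unique global solution, and the following hold.
\begin{enumerate}
\item[(i)] For all $t\ge0$,
\[
\|(u,\nabla_{t,x}d)(t)\|_{H^N}+\jt^{1/2-3\delta}\|d(t)-d_*\|_{L^\infty}\le C\|\U\|_\D .
\]
\item[(ii)] There is a free wave $d_\infty$ with $\|\nabla_{t,x}(d-d_\infty)(t)\|_{H^{N-1}}\to0$ as $t\to\infty$.
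\item[(iii)] If also $M_1:=\|u_0\|_{L^1}+\|(\nabla^2d_0,\nabla d_1)\|_{W^{5,1}}<\infty$, then, with $C'=C'(M,E,\kappa,\mu)$,
\[
\jt^{1/2}\|\nabla_{t,x}d(t)\|_{W^{3,\infty}}+\jt\|u(t)\|_{W^{3,\infty}}\le C'(\|\U\|_\D+M_1).
\]
\end{enumerate}
\end{theorem}

In the second theorem neither the energy nor the ratio $\kappa/\mu$ has to be small.

\begin{theorem}\label{main2}
Fix $\kappa$ and $\mu$. Let $\bar\U=(\bar u_0,\bar d_0,\bar d_1)\in\D$ be smooth, with $\bar d_0,\bar d_1$ radial and $\bar u_0=a(|x|)x^\perp$. Assume that $\nu=2\,\mathrm{Id}$ or that $\bar u_0=0$. Then there is $\epsilon>0$ such that every $\U\in\D$ with $\|\U-\bar\U\|_\D\le\epsilon$ has a unique global solution. It satisfies \textup{(i)--(iii)}, with constants depending on $\bar\U,\kappa,\mu$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{Wang}. Indeed, the hypothesis there gives $\|\U\|_\D+M_1\lesssim\epsilon_0$, because $W^{1,1}\subset L^2$, the Riesz transforms are bounded on $L^2(\jx^{2-2\delta}dx)$, and $\|\nabla^2f\|_{W^{5,1}}\lesssim\||\nabla|f\|_{W^{7,1}}$. For $\N=\mathbb S^1$, Theorem \ref{main} shows that \emph{every} datum in $\D$ has a global solution once $\mu/\kappa$ is large enough.
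\end{remark}

\begin{remark}
The threshold $E_\N$ cannot be raised. A finite energy harmonic map $Q$ extends smoothly to the sphere \cite{SU}, so $(0,Q,0)\in\D$ with $d_*=Q(\infty)$. It gives a stationary solution of \eqref{sys} for all $\kappa,\mu$, which violates (i). For a smooth datum of degree zero with $\N=\mathbb S^2$ and $\E(\U)<8\pi$, our proof combined with \cite{LO} still gives (i)--(iii) when $\kappa/\mu$ is small, depending on the datum.
\end{remark}

\begin{remark}
We do not prove the threshold statement without the last condition in \eqref{hyp}. The number $\epsilon$ comes from a compactness argument, and $N$ and $\delta$ are not optimized.
\end{remark}

\subsection{Null structure in physical space}\label{null}

Put $v:=\kappa u$ and $\sigma:=\kappa\mu\ge\kappa$. Let $\pi_*$ be the orthogonal projection onto $T_{d_*}\N$. The map
\[
\Phi(y):=\big(\pi_*(y-d_*),\,|y-d_*|^2(y-d_*)\big)
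\]
is an embedding of $\N$ whose covariant Hessian vanishes at $d_*$. We use the unknowns
\[
\phi:=\Phi(d),\qquad\psi:=D_t\phi,\qquad\p\phi:=(\psi,\nabla\phi).
\]
Then $d=\Psi(\phi)$ for a smooth map $\Psi$, and
\be\label{wave}
D_t\phi=\psi,\qquad D_t\psi=\Delta\phi+\C,\qquad\C:=\Gamma_{ab}(\phi)(\psi^a\psi^b-\nabla\phi^a\cdot\nabla\phi^b),
\ee
where $\Gamma$ is smooth and $\Gamma(0)=0$. Wave maps are the case $v=0$.

Let $\PP$ be the Leray projection and $\{f,g\}:=\nabla f\wedge\nabla g=\p_1f\cdot\p_2g-\p_2f\cdot\p_1g$. Define
\[
J_0:=\{D_td,d\},\qquad J_i:=\{\p_id,d\},\qquad J:=(J_0,J_1,J_2),\qquad\Pi_j:=D_td\cdot\p_jd .
\]
Since $\curl\Pi=J_0$ and $\curl\nabla\cdot(\nabla d\otimes\nabla d)=\p_iJ_i$, we have
\be\label{W}
W:=\PP\Pi=\nabla^\perp\Delta^{-1}J_0,\qquad\PP\nabla\cdot(\nabla d\otimes\nabla d)=\nabla^\perp\Delta^{-1}\p_iJ_i .
\ee
The second identity is a physical space form of the null structure of \cite{Wang}. The director equation gives
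\[
D_t\Pi_j+\Pi_i\p_jv_i=\p_i(\p_id\cdot\p_jd)+\tfrac12\p_j(|D_td|^2-|\nabla d|^2).
\]
Also $v\cdot\nabla\Pi_j+\Pi_i\p_jv_i=J_0v^\perp_j+\p_j(v\cdot\Pi)$. Hence the elastic stress drops out of the equation for $u+\kappa W$:
\be\label{meq}
\p_t(u+\kappa W)=\PP\big[\sigma\nabla\cdot(\nu(d)\DD u)-\kappa u\cdot\nabla u-\kappa^2J_0u^\perp\big].
\ee
This unknown plays the role of the good unknown of \cite{HJZ} and the normal form of \cite{Wang}.

The good derivatives are
\[
G:=\nabla\phi+\omega\psi,\qquad\G:=(G,\jx^{-1}\psi),\qquad\omega:=x/\jx .
\]
Note that $\curl G=\nabla\psi\wedge\omega$. For any two components $\phi,\phi'$ we have
\be\label{nullid}
\begin{split}
\psi\psi'-\nabla\phi\cdot\nabla\phi'&=\jx^{-2}\psi\psi'+\psi\,\omega\cdot G'-G\cdot\nabla\phi',\\
\{\phi,\phi'\}&=G\wedge\nabla\phi'-\psi\,\omega\wedge G',\\
\{\psi,\phi'\}&=\nabla\psi\wedge G'-\psi'\curl G,\\
\{\p_i\phi,\phi'\}&=(\p_iG-\psi\,\p_i\omega)\wedge\nabla\phi'-\p_i\psi\,\omega\wedge G'.
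\end{split}
\ee
Each right side is a sum of terms $c(x)\nabla^i\G\,\nabla^j\p\phi$, where $c$ is bounded with all its derivatives. Here $i=j=0$ in the first two lines and $i+j\le1$ in the last two. By the chain rule, $J$ is a sum of terms $a(\phi)\{\p\phi,\phi\}$ and $a(\phi)\,\p\phi\,\{\phi,\phi\}$ with $a$ smooth.

\subsection{Ideas and methods of the proof}

We commute the system only with spatial translations. Klainerman's vector fields \cite{Kl} are applied instead to a dual free wave, so the anisotropy causes no difficulty. At top order we combine Alinhac's ghost weight \cite{A01} with a Morawetz multiplier of the type used in \cite{MS}.

The main point is that every error term in the estimates for $\phi$ has a spare negative power of $t$, uniformly in $\kappa$ and $\mu$. A solution of any size is therefore global once it has stayed under control for long enough. This is the usual strategy for the stability of large solutions; compare \cite{A09}. On a long finite interval we compare the director with a wave map. The results of \cite{ST1,ST2} give unweighted bounds for this wave map. We convert them into weighted bounds with the conformal energy identity and a flux identity in the style of \cite{DR}.

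\subsection{The bootstrap norm}

Let
\[
r:=|x|,\qquad\tau_\pm:=\langle t\pm\jx\rangle,\qquad\ZZ':=\tau_+|\G|+\tau_-|\p\phi|,\qquad\ZZ:=\ZZ'+|\phi| .
\]
We define $Z(t):=\|\tau_+^{-2\delta}\ZZ(t)\|_{L^2}$ and
\be\label{X}
X(T):=\sup_{[0,T]}\big(\|\p\phi\|_{H^N}+Z\big)+\|\tau_-^{-\frac12-\delta}\nabla^{\le N}\G\|_{L^2_TL^2}+\|\jx^{-\frac12-\delta}\nabla^{\le N}\p\phi\|_{L^2_TL^2},
\ee
where $L^2_T=L^2(0,T)$. Throughout,
\[
A:=\|\U\|_\D+X(T).
\]
This number is \emph{not} assumed to be small.

\subsection{Outline}
\begin{itemize}
\item Section \ref{prel} contains the local theory, the linear estimates and the decay implied by \eqref{X}.
\item Section \ref{energy} contains the energy estimates for the velocity and the wave part.
\item Section \ref{Zsec} estimates $Z$, for the system and for large wave maps, and proves the theorems.
\end{itemize}

\section{Preliminary}\label{prel}

\subsection{Notation}

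We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $\nabla^{\le k}f$ for all spatial derivatives of order at most $k$, and $P_k$ for the Littlewood--Paley projections. Constants may depend on $\N,d_*,\nu$. Unless stated otherwise, they do not depend on $\kappa,\mu,T$. In $\lesssim_A$ the constant is a nondecreasing function of $A$. The letter $g$ denotes a nonnegative function of $t$, which may change from line to line, with
\[
\|g\|_{L^2(0,T)}\lesssim_AA .
\]

For $0<a<1$ we use the Hardy inequalities
\be\label{hardy}
\|\jx^{a-1}f\|\lesssim\|\jx^a\nabla f\|,\qquad\||x|^{-a}f\|\lesssim\|f\|_{\dot H^a},\qquad\|f\|_{\dot H^{-a}}\lesssim\||x|^af\| .
\ee
The first requires $f\to0$ at infinity, and it also holds on $\{r\ge R\}$. On a unit disc $B$, for $i+j\le k$,
\be\label{tame}
\|\nabla^if\,\nabla^jh\|_{L^2(B)}\lesssim\|f\|_{L^\infty(B)}\|h\|_{H^k(B)}+\|h\|_{L^\infty(B)}\|f\|_{H^k(B)} .
\ee
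Let $\varpi$ be a weight that varies by a bounded factor on unit discs. Since $\delta N=10$, interpolation on unit discs and H\"older's inequality give
\be\label{interp}
\|\varpi^{1-s}\nabla^{\le10}f\|\lesssim\|\varpi f\|^{1-s}\|f\|_{H^N}^s,\qquad\delta\le s\le1 .
\ee
Calder\'on--Zygmund operators are bounded on $L^2(w^2dx)$ when $w^2$ is an $A_2$ weight \cite[Chapter V]{Stein}.

\subsection{Local theory}

The basic energy identity is
\[
\frac12\frac d{dt}\|(u,D_td,\nabla d)\|^2+\sigma\int\nu(d)\DD u:\DD u=0 .
\]
With \eqref{coer} and interpolation it gives
\be\label{basic}
\sup_t\|u\|^2+\sigma\int\|\nabla u\|^2dt\lesssim\|\U\|_\D^2,\qquad\kappa\int\big(\|u\|_{L^4}^4+\|u\|_{\dot H^{1/2}}^4\big)dt\lesssim\|\U\|_\D^4 .
\ee

Suppose that $\|\p\phi\|_{H^N}\le K$, and let $k\in\{N,N+1\}$. Then
\[
\|[\nabla^k,\nu(d)]\DD u\|\lesssim_K\|\nabla u\|_{H^{k-1}},\qquad\|\nabla^k(u\otimes u)\|\lesssim\|u\|_{L^4}\|\nabla^ku\|^{1/2}\|\nabla^{k+1}u\|^{1/2}.
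\]
We apply $\nabla^k$ to the velocity equation and use \eqref{W} for the elastic stress. Interpolating $\|\nabla u\|_{H^{k-1}}$ between $\|\nabla u\|$ and $\|\nabla u\|_{H^k}$, and using $\kappa\le\sigma$, we obtain
\be\label{utop}
\frac d{dt}\|\nabla^ku\|^2+c\sigma\|\nabla u\|_{H^k}^2\lesssim_K\sigma\|\nabla u\|^2+\kappa\|u\|_{L^4}^4\|\nabla^ku\|^2+\kappa\|J\|_{H^{k-1}}^2 .
\ee
Here $\|J\|_{H^{k-1}}\lesssim_K\|\p\phi\|_{H^k}$. The standard energy estimate for \eqref{wave} is
\be\label{phitop}
\frac d{dt}\|\p\phi\|_{H^k}\lesssim_K(1+\|\nabla v\|_{L^\infty})\|\p\phi\|_{H^k}+\|\nabla v\|_{H^k}.
\ee
Local existence and uniqueness follow by the usual iteration from these bounds and the difference estimate below; compare \cite{JL}. The solution class is $(u,\p\phi)\in L^\infty_TH^{N+1}\cap C_TH^N$, $\nabla u\in L^2_TH^{N+1}$.

\begin{lemma}\label{local}
A solution with data in $\D$ continues as long as $\|\p\phi\|_{H^N}$ stays bounded, and $X$ is finite and continuous on its interval of existence.

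Let $\U_n$ be bounded in $\D$, and suppose that the corresponding $(u_0,\nabla d_0,d_1)$ converge in $L^2$ to those of $\U$. Assume one of the following.
\begin{enumerate}
\item[(a)] $(\kappa_n,\mu_n)\to(\kappa,\mu)\in(0,1]\times[1,\infty)$, and the solution of \eqref{sys} with data $\U$ exists on $[0,T]$.
\item[(b)] $\kappa_n/\mu_n\to0$, and the wave map with data $(d_0,d_1)$ exists on $[0,T]$.
\end{enumerate}
Then for large $n$ the solution with data $\U_n$ and parameters $\kappa_n,\mu_n$ exists on $[0,T]$, and $X_n(T)\to X(T)$.
\end{lemma}

\begin{proof}
Suppose that $\|\p\phi\|_{H^N}\le K$ on $[0,T]$. Apply Gronwall's inequality to \eqref{utop} with $k=N$, and then to \eqref{utop} and \eqref{phitop} with $k=N+1$. The energy estimate for \eqref{wave} with weight $\min(\jx,R)^{2-2\delta}$, $R\to\infty$, propagates the weighted norm. Thus
\be\label{finite}
\sup_{[0,T]}\big(\|(u,\p\phi)\|_{H^{N+1}}+\|\jx^{1-\delta}\p\phi\|\big)+\sigma^{1/2}\|\nabla u\|_{L^2_TH^{N+1}}\le C(K,\|\U\|_\D,T).
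\ee
The first assertions follow by interpolation and \eqref{hardy}.

For the second part take $K:=1+\sup_{[0,T]}\|\p\phi\|_{H^N}$, and work on the largest subinterval $[0,T_n]$ on which $\|\p\phi_n\|_{H^N}\le K$. By interpolation $\nabla(\phi_n-\phi)(0)\to0$ in $L^{3/2}\cap H^N$, so $(\phi_n-\phi)(0)\to0$ uniformly. Put
\[
y_n^2:=\|\p\phi_n-\p\phi\|^2+\|(\phi_n-\phi)(t)-(\phi_n-\phi)(0)\|^2 .
\]
Subtracting the equations \eqref{wave} and using \eqref{finite} gives
\[
y_n'\lesssim y_n+\min\big(\|v_n-v\|_{H^1},\|v_n-v\|_{W^{1,4}}\big)+o(1).
\]
In case (b), $v=0$. By \eqref{finite}, $v_n$ is bounded in $L^\infty_tL^2$ and $\|\nabla v_n\|^2_{L^2_tH^1}\lesssim\kappa_n/\mu_n$. Hence $v_n\to0$ in $L^2_tW^{1,4}$. In case (a), subtracting the velocity equations gives
\[
\frac d{dt}\|u_n-u\|^2+c\|\nabla(u_n-u)\|^2\lesssim\|u_n-u\|^2+y_n^2+o(1),
\]
with constants depending on $\kappa,\mu$. In both cases $y_n\to0$ uniformly. By \eqref{finite}, $\p\phi_n-\p\phi\to0$ in $H^N$ and in $L^2(\jx^{2-4\delta}dx)$, uniformly in time. So $T_n=T$ for large $n$, and $X_n(T)\to X(T)$ by \eqref{hardy}.
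\end{proof}

\subsection{Linear estimates}

Write
\[
S\phi=t\psi+x\cdot\nabla\phi,\qquad L_i\phi=x_i\psi+t\p_i\phi,\qquad\Omega\phi=x\wedge\nabla\phi .
\]
We have $(t\pm r)(\psi\pm\p_r\phi)=S\phi\pm\frac xr\cdot L\phi$, $(t+r)r^{-1}\Omega\phi=\Omega\phi+\frac xr\wedge L\phi$ and $\tau_+\lesssim\jx\tau_-$. These imply
\be\label{equiv}
\ZZ'\sim|\p\phi|+|S\phi|+|L\phi|+|\Omega\phi| .
\ee

For a free wave $\chi$, define $\p\chi$, $\G[\chi]$ and $\ZZ'[\chi]$ with $\p_t\chi$ in place of $\psi$. If $\|\p\chi(0)\|\le1$, then
\be\label{free}
\|\p\chi\|_{L^\infty_tL^2}+\|\tau_-^{-\frac12-\delta}\G[\chi]\|_{L^2_tL^2}+\|\jx^{-\frac12-\delta}\p\chi\|_{L^2_tL^2}\lesssim1 .
\ee
The second bound is the ghost weight estimate, see \eqref{ghost} below. For the third, split each half wave into pieces with $|\xi_1|\gtrsim|\xi|$ or $|\xi_2|\gtrsim|\xi|$. Plancherel's theorem bounds these in $L^\infty_{x_1}L^2_{t,x_2}$ and $L^\infty_{x_2}L^2_{t,x_1}$ respectively.

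For $F=(F_1,F_2)$ and a time interval $I$ put
\[
\|F\|_{Y(I)}:=\sup_{\|\p\chi(0)\|\le1}\int_I\!\int\big(|\nabla^{\le1}F_1|+|F_2|\big)\ZZ'[\chi]\,dx\,dt .
\]

\begin{lemma}\label{linear}
Let $\p_t\phi=\psi+F_1$ and $\p_t\psi=\Delta\phi+F_2$.
\begin{enumerate}
\item[(a)] If $F=0$ and $\phi(0,x)\to0$ at infinity, then
\[
\|\ZZ(t)\|_{L^2(r\le R)}\lesssim R^\delta\|\jx^{1-\delta}\p\phi(0)\|\qquad\text{for }R\ge\jt .
\]
In particular $Z(t)\lesssim\|\jx^{1-\delta}\p\phi(0)\|$.
\item[(b)] If $\phi(0)=\psi(0)=0$, then
\[
\|\ZZ(t)\|\lesssim\|F\|_{Y([0,t])}+\|\phi(t)\|,\qquad\|\phi(t)\|\lesssim\|\nabla\phi(t)\|+\log(2+t)\int_0^t\|F\|_{L^1}ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h\in C_c^\infty$ with $\|h\|=1$, and let $\chi$ be the free wave with $(\chi,\p_t\chi)=(0,h)$ at time $t$. Let $\tilde\chi$ be one of the free waves $-\chi$, $\p\chi$, $\Omega\chi$, $L_i\chi$, $S\chi$. Then
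\be\label{dual}
\Big[\int\psi\tilde\chi-\phi\,\p_t\tilde\chi\,dx\Big]_0^t=\int_0^t\!\!\int F_2\tilde\chi-F_1\p_t\tilde\chi\,dx\,ds .
\ee
At time $t$ the bracket is the pairing of $h$ with $\phi$, $\p\phi$, $\Omega\phi$, $L_i\phi$, $S\phi+\phi$ respectively. We have $\p_t^2\chi=\Delta\chi$ and
\begin{gather*}
\p_tS\chi=\p_iL_i\chi-\p_t\chi,\qquad\p_t\Omega\chi=\p_2L_1\chi-\p_1L_2\chi,\\
\p_tL_i\chi=\p_iS\chi+\p_j(x_i\p_j\chi-x_j\p_i\chi)+\p_i\chi .
\end{gather*}
So in every case $\p_t\tilde\chi=\nabla\cdot a+a'$ with $|a|\lesssim\ZZ'[\chi]$ and $|a'|\lesssim|\p\chi|$. Also $|\tilde\chi|\lesssim\ZZ'[\chi]$, except when $\tilde\chi=-\chi$.

Integration by parts in \eqref{dual}, together with \eqref{equiv}, gives the first bound in (b). For the second, bound the frequencies $|\xi|\ge1$ by $\|\nabla\phi\|$. For $|\xi|\le1$ use Duhamel's formula and $\|\min(t,|\xi|^{-1})\|_{L^2(|\xi|\le1)}\lesssim\log(2+t)$.

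For (a) take $h$ supported in $r\le R$, so that $\chi(0)$ is supported in $r\le2R$. By \eqref{hardy},
\[
\|\jx^{\delta-1}\chi(0)\|+\|\jx^{\delta}\p\chi(0)\|\lesssim R^\delta,\qquad\|\jx^{-\delta}\phi(0)\|\lesssim\|\jx^{1-\delta}\nabla\phi(0)\| .
\]
Since $\ZZ'[\chi]\lesssim\jx|\p\chi|$ at time $0$, these bound the bracket at time $0$ as required. Summing over dyadic $R$ gives the bound for $Z$.
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{Linf}
Let $R=\tau_+(t,x)$, let $B$ be the disc with center $x$ and radius $R/100$, and put $\theta_B:=\|\tau_+^{-1}\ZZ(t)\|_{L^2(B)}$. For every $\varepsilon>0$,
\[
|\phi(t,x)|\lesssim_\varepsilon R^\varepsilon\big(\theta_B+\mathbf 1_{r>t/2}\,\theta_B^{1/2}\|\nabla\phi\|^{1/2}\big)+R^{-1}\|\nabla\phi\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $f$ be $\phi$ times a cutoff adapted to $B$. Averaging over a disc of radius $1/(200R)$ gives
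\[
|\phi(t,x)|\lesssim R^{2/p}\|f\|_{L^p}+R^{-1}\|\nabla\phi\|_{L^\infty}.
\]
For $2\le p<\infty$ we have $\|f\|_{L^p}\lesssim_p|\operatorname{supp}f|^{1/p}\|\nabla f\|$. Optimizing over area preserving dilations improves this to
\[
\|f\|_{L^p}\lesssim_p|\operatorname{supp}f|^{1/p}\|\p_1f\|^{1/2}\|\p_2f\|^{1/2}.
\]
If $r\le t/2$ or $R\le100$, then $\tau_-\sim R$ on $B$ and $\|\nabla f\|\lesssim\theta_B$. Otherwise we use the bi-Lipschitz coordinates $(|y|,R\arg y)$ on $B$. The radial derivative of $f$ has norm $\lesssim\theta_B+\|\nabla\phi\|$. The angular derivative has norm $\lesssim\theta_B$, since $\Omega\phi=x\wedge G$. Now take $p$ large.
\end{proof}

\begin{lemma}\label{decay}
On $[0,T]$ we have
\begin{gather}
\|\tau_+^{1-3\delta}\nabla^{\le10}\G\|+\|\tau_+^{-3\delta}\tau_-\nabla^{\le10}\p\phi\|+\|\tau_+^{-3\delta}\Omega\nabla^{\le9}\p\phi\|\lesssim A,\label{d1}\\
|\nabla^{\le8}\G|\lesssim A\tau_+^{-1+3\delta},\qquad|\nabla^{\le8}\p\phi|\lesssim A\tau_+^{-\frac12+3\delta}\tau_-^{-\frac12},\label{d2}\\
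|\phi|\lesssim A\tau_+^{-\frac12+3\delta},\qquad\mathbf 1_{r\le t/2}|\phi|\lesssim A\jt^{-1+3\delta},\qquad\|\phi\|_{L^{16/7}}\lesssim A.\label{d3}
\end{gather}
With $\gamma(t):=\|\tau_-^{-1/2-\delta}\nabla^{\le N}\G\|$, the null forms satisfy
\begin{gather}
\|\tau_+^{\frac32-6\delta}\nabla^{\le7}J\|+\jt^{1-3\delta}\|J\|_{L^1}+\jt^{\frac32-6\delta}\|\C\|_{W^{7,1}}\lesssim_AA^2,\label{n1}\\
\|J\|_{H^{N-1}}+\jt^{\frac12-3\delta}\|\C\|_{H^N}\lesssim_AA^2\jt^{-1+3\delta}+A\jt^{-\frac12+4\delta}\gamma(t).\label{n2}
\end{gather}
These estimates use only the bound $\|\p\phi(t)\|_{H^N}+Z(t)\le A$.
\end{lemma}

\begin{proof}
The first two bounds in \eqref{d1} follow from \eqref{interp} with $s=\delta$. The third follows from them, since $\Omega\phi=x\wedge G$ and $\Omega\psi=-\jx\curl G$.

Sobolev embedding on unit discs gives the first bound in \eqref{d2}, and the second where $\tau_-\sim\tau_+$. In the remaining region $r\sim t\gg1$. There we use the one dimensional Sobolev inequalities in $r$ and in the angle, which give
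\[
|f(x)|^2\lesssim r^{-1}\|\p_r^{\le1}f\|_{L^2(\mathcal A)}\|\p_r^{\le1}\Omega^{\le1}f\|_{L^2(\mathcal A)},\qquad\mathcal A=\{y:||y|-r|\le1\}.
\]
The pointwise bounds in \eqref{d3} follow from Lemma \ref{Linf}, since $\theta_B\lesssim AR^{-1+2\delta}$. They imply $|\phi|^{16/7}\lesssim A^{2/7}\tau_+^{-4\delta}|\phi|^2$, which gives the last bound in \eqref{d3}.

For \eqref{n1}, use \eqref{nullid} and put $\G$ in $L^2$. For the first bound put $\p\phi$ in $L^\infty$, and for the other two put it in $L^2$. The factor $\Gamma(\phi)$ in $\C$ and its derivatives up to order $7$ are $O_A(\tau_+^{-1/2+3\delta})$.

For \eqref{n2}, on each unit disc $B$ we have by \eqref{nullid} and \eqref{tame}
\begin{align*}
\|J\|_{H^{N-1}(B)}&\lesssim_AQ_B:=\|\G\|_{L^\infty(B)}\|\p\phi\|_{H^N(B)}+\|\p\phi\|_{L^\infty(B)}\|\G\|_{H^N(B)},\\
\|\C\|_{H^N(B)}&\lesssim_A\big(\|\phi\|_{L^\infty(B)}+\|\p\phi\|_{L^\infty(B)}\big)Q_B .
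\end{align*}
Insert \eqref{d2} and \eqref{d3} and sum the squares.
\end{proof}

\section{Energy estimates for the velocity part and the wave part}\label{energy}

\subsection{The velocity field}

Let
\[
b:=\tfrac78,\qquad w^2:=\jx^{2b}+(1+\kappa t)^{1/2}.
\]
The weights $w^2$ are uniformly in $A_2$. Also $w\lesssim\tau_+^b$ and $|\nabla w|\lesssim\jx^{b-1}$. By Young's inequality,
\be\label{wt}
\p_tw^2\le\kappa\jx^{2b-2}+\kappa(1+\kappa t)^{-4}w^2 .
\ee

\begin{lemma}\label{stokes}
Let $m\in L^\infty_TL^2\cap L^2_TH^1$ be divergence free and solve
\[
\p_tm=\PP\big[\sigma\nabla\cdot(\nu(d)\DD m+H)-\kappa u\cdot\nabla m+f\big].
\]
Then, with all time norms taken over $[0,t]\subset[0,T]$,
\[
\|wm\|_{L^\infty L^2}+\sigma^{\frac12}\|w\nabla m\|_{L^2L^2}\lesssim_A\Theta:=\|\jx^bm(0)\|+\sigma^{\frac12}\|wH\|_{L^2L^2}+\|wf\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
Testing with $m$ gives $\sup\|m\|^2+\sigma\int\|\nabla m\|^2\lesssim\Theta^2$.

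Next put $\Sigma:=\sigma(\nu(d)\DD m+H)-\kappa u\otimes m$. Then $\PP\nabla\cdot\Sigma=\nabla\cdot\Sigma-\nabla\pi$ with $\|w\pi\|\lesssim\|w\Sigma\|$. Also $\|w\nabla m\|\lesssim\|w\DD m\|$, because $\Delta m=2\nabla\cdot\DD m$. Testing with $w^2m$ gives
\begin{multline*}
\frac d{dt}\|wm\|^2+c\sigma\|w\nabla m\|^2\lesssim\int|m|^2\p_tw^2+\|w\Sigma\|\,\|\jx^{b-1}m\|\\
+\big(\sigma\|wH\|+\kappa\|w\,u\otimes m\|\big)\|w\nabla m\|+\|wf\|\,\|wm\| .
\end{multline*}
We use $\|w\,u\otimes m\|\lesssim\|u\|_{L^4}\|wm\|^{1/2}\|\nabla(wm)\|^{1/2}$, \eqref{wt} and $\kappa\le\sigma$ to obtain
\be\label{wen}
\begin{split}
\frac d{dt}\|wm\|^2+c\sigma\|w\nabla m\|^2\lesssim{}&\kappa\big(\|u\|_{L^4}^4+(1+\kappa t)^{-4}\big)\|wm\|^2\\
&+\sigma\|\jx^{b-1}m\|^2+\sigma\|wH\|^2+\|wf\|\,\|wm\| .
\end{split}
\ee
The same computation with the weight $\min(\jx,R)^b$, $R\to\infty$, shows beforehand that these quantities are finite. By \eqref{basic}, \eqref{hardy} and Gronwall's inequality, it remains to prove
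\be\label{low}
\sigma\int\|m\|_{\dot H^{1-b}}^2\lesssim_A\Theta^2 .
\ee

For this we use the energy estimate in $\dot H^{-b}$, with principal part $\nu(d_*)$. The terms $m(0)$, $H$ and $f$ are controlled by \eqref{hardy}. Since $L^{16/15}\subset\dot H^{-b}$, \eqref{d3} gives
\[
\|(\nu(d)-\nu(d_*))\DD m\|_{\dot H^{-b}}\lesssim\|\phi\|_{L^{16/7}}\|\nabla m\|\lesssim A\|\nabla m\| .
\]
The product law $\dot H^{s_1}\cdot\dot H^{s_2}\subset\dot H^{s_1+s_2-1}$ holds for $|s_i|<1$ and $s_1+s_2>0$ \cite[Chapter 2]{BCD}. It gives
\[
\|u\otimes m\|_{\dot H^{-b}}\lesssim\|u\|_{\dot H^{1/2}}\|m\|_{\dot H^{-b}}^{1/2}\|m\|_{\dot H^{1-b}}^{1/2}.
\]
Therefore
\[
\frac d{dt}\|m\|_{\dot H^{-b}}^2+c\sigma\|m\|_{\dot H^{1-b}}^2\lesssim\kappa\|u\|_{\dot H^{1/2}}^4\|m\|_{\dot H^{-b}}^2+\sigma A^2\|\nabla m\|^2+\sigma\|wH\|^2+\|wf\|\,\|m\|_{\dot H^{-b}} .
\]
Now \eqref{low} follows from \eqref{basic} and Gronwall's inequality.
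\end{proof}

\begin{lemma}\label{velocity}
On $[0,T]$ we have
\be\label{u1}
\|u\|_{H^N}+\jt^{-0.19}\|\jx^bu\|\lesssim_AA
\ee
and
\be\label{u2}
\begin{split}
&\|wu\|+(1+\kappa t)^{\frac14}\|u\|_{H^N}\\
&\qquad+\sigma^{\frac12}\big(\|w\nabla u\|_{L^2_TL^2}+\|(1+\kappa t)^{\frac14}\nabla u\|_{L^2_TH^N}\big)\lesssim_A(1+\sigma^{\frac12})A .
\end{split}
\ee
\end{lemma}

\begin{proof}
\textbf{Step 1. The quadratic terms.} Let $W':=\nabla\Delta^{-1}\PP\nabla\cdot(\nabla d\otimes\nabla d)$, and let $\widetilde W$ be $W$ or $W'$. Then $\widetilde W$ is a Calder\'on--Zygmund operator applied to a function $Q=O(|\p\phi|^2)$. By \eqref{W}, $\nabla\widetilde W$ is such an operator applied to $J$. Splitting frequencies at $\jt^{-1}$ and $1$, and using \eqref{n1}, we get
\be\label{WL2}
\|\widetilde W\|\lesssim\jt^{-1}\|Q\|_{L^1}+\log(2+t)\|J\|_{L^1}+\|J\|\lesssim_AA^2\jt^{-1+4\delta}.
\ee
On $r\ge10\jt$, the part of $Q$ in $r\le5\jt$ contributes $O(A^2r^{-2})$ to $\widetilde W$. For the other part we use the $A_2$ bound and $\|\jx^bQ\|_{L^2(r\ge5\jt)}\lesssim A^2\jt^{b-1+3\delta}$. Together with \eqref{n1} this gives
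\be\label{Wb}
\jt^{\frac18-4\delta}\|w\widetilde W\|+\jt^{\frac58-6\delta}\|w\nabla W\|+\jt^{\frac32-6\delta}\|\nabla W\|_{H^7}\lesssim_AA^2 .
\ee

\textbf{Step 2. Weighted bounds.} By \eqref{meq}, Lemma \ref{stokes} applies with
\[
m=u+\kappa W,\qquad H=-\kappa\nu(d)\DD W,\qquad f=\kappa^2(u\cdot\nabla W-J_0u^\perp).
\]
Here $\|wf\|\lesssim_A\jt^{-3/2+6\delta}\|wu\|$. By \eqref{Wb} and Gronwall's inequality,
\be\label{u3}
\|wu\|+\sigma^{1/2}\|w\nabla u\|_{L^2_TL^2}\lesssim_A(1+\sigma^{1/2})A .
\ee
Lemma \ref{stokes} also applies with $m=u$, $H=-\kappa\sigma^{-1}W'$ and $f=0$. This gives
\[
\|wu\|\lesssim_A\big(1+\sigma^{-1/2}\jt^{3/8+4\delta}\big)A .
\]
The smaller of the two bounds for $\|wu\|$ is $\lesssim_A\jt^{3/16+2\delta}A\le\jt^{0.19}A$, for every $\sigma$.

\textbf{Step 3. Top order.} By \eqref{n2}, $\|J\|_{H^{N-1}}\le\jt^{-1/4}g$. Hence \eqref{utop} and \eqref{basic} give
\[
\|u\|_{H^N}+\sigma^{1/2}\|\nabla u\|_{L^2_TH^N}\lesssim_AA .
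\]
This completes \eqref{u1}. Now multiply \eqref{utop} by $(1+\kappa t)^{1/2}$. The derivative of this factor contributes at most $\sigma\|\nabla u\|_{H^N}^2$, whose integral was just bounded. Then \eqref{u3} and Gronwall's inequality give \eqref{u2}.
\end{proof}

The wave estimates use the fluid only through the following bounds, which are uniform in $\kappa$ and $\mu$.

\begin{lemma}\label{vlemma}
The transport velocity $v=\kappa u$ satisfies
\begin{gather}
\|\nabla v\|_{H^N}\le\jt^{-\frac14}g(t),\qquad|\nabla^{\le8}v|\le\jx^{-\frac34}\jt^{-\frac1{40}}g(t),\label{v1}\\
\sup_{R\ge t/2}\int_{|x|=R}|\nabla^{\le7}v|^2ds\le A\,t^{-1.558}g(t)\qquad(t\ge1).\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\kappa(1+\sigma)/\sigma\le2$ and $\kappa\jt^{1/2}\le(1+\kappa t)^{1/2}$. So \eqref{u2} gives
\[
\|\jx^b\nabla v\|+\jt^{1/4}\|\nabla v\|_{H^N}\le g .
\]
By \eqref{interp} with $s=1/10$ and by \eqref{hardy},
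\[
\|\jx^{0.78}\nabla^{\le10}\nabla v\|+\|\jx^{-0.22}v\|\le\jt^{-1/40}g .
\]
This bounds the derivatives in \eqref{v1}. For $v$ itself, let $B$ be the disc with center $x$ and radius $\jx/2$, and use Morrey's inequality
\[
|v(x)|\lesssim\jx^{-1}\|v\|_{L^2(B)}+\jx^{1-2/p}\|\nabla v\|_{L^p(B)},\qquad1-2/p=0.03 .
\]
Finally, \eqref{interp} with $s=\delta$ and \eqref{u1} give
\[
\|\jx^{b-\delta}\nabla^{\le10}v\|\lesssim_AA\jt^{0.19},\qquad\|\jx^{b-\delta}\nabla^{\le10}\nabla v\|\le g .
\]
Since $\int_{|x|=R}|f|^2ds\le2\|f\|_{L^2(r\ge R)}\|\nabla f\|_{L^2(r\ge R)}$ and $2b-2\delta-0.19=1.558$, we get \eqref{v2}.
\end{proof}

\subsection{The wave part}

For $|\alpha|\le N$ put $\varphi=\nabla^\alpha\phi$ and $\eta=\nabla^\alpha\psi$. By \eqref{wave},
\be\label{comm}
D_t\varphi=\eta+f_0,\qquad D_t\nabla\varphi=\nabla\eta+f_1,\qquad D_t\eta=\Delta\varphi+f_2 .
\ee
Here $f_0$, $f_1$ and $f_2-\nabla^\alpha\C$ are sums of terms $\nabla^i\nabla v\,\nabla^j\p\phi$ with $i+j\le N$. Let
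\[
\mathcal R(t):=\sum_{|\alpha|\le N}\|(f_0,f_1,f_2)\|+\big\||v|\,\nabla^{\le N}\p\phi\big\| .
\]

\begin{lemma}\label{waveenergy}
We have
\be\label{Xen}
X(T)^2\lesssim\|\p\phi(0)\|_{H^N}^2+\sup_{[0,T]}Z^2+\int_0^T\|\p\phi\|_{H^N}\mathcal R\,dt .
\ee
Moreover $\int_{T_0}^T\mathcal R\,dt\lesssim_AA^2\langle T_0\rangle^{-1/40}$ for $0\le T_0\le T$.
\end{lemma}

\begin{proof}
Let $\zeta(s):=1+\int_{-\infty}^s\langle s'\rangle^{-1-2\delta}ds'$, evaluated at $s=\jx-t$. Since $\nabla\cdot v=0$ and $1-|\omega|^2=\jx^{-2}$, \eqref{comm} gives
\be\label{ghost}
\frac d{dt}\int\zeta\,(|\eta|^2+|\nabla\varphi|^2)+\int\zeta'\big(|\nabla\varphi+\omega\eta|^2+\jx^{-2}|\eta|^2\big)\lesssim\|\p\phi\|_{H^N}\mathcal R .
\ee
This bounds $\sup\|\p\phi\|_{H^N}$. The pair $(\nabla\varphi+\omega\eta,\jx^{-1}\eta)$ differs from $\nabla^\alpha\G$ by $O(\jx^{-1}|\nabla^{\le N}\psi|)$. So for \eqref{Xen} it remains to bound the last term of \eqref{X}. We do this by induction on $|\alpha|$.

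For $\alpha=0$, treating $r\ge t/2$ and $r\le t/2$ separately gives
\[
\|\jx^{-\frac12-\delta}\p\phi\|\lesssim\jt^{-\frac12-\delta}\|\p\phi\|+\jt^{-1+2\delta}Z .
\]
Both powers of $\jt$ are square integrable.

Let $1\le|\alpha|\le N$, $R\ge1$ and $a:=(R^2+r^2)^{-1/2}$. By \eqref{comm},
\begin{multline*}
-\frac d{dt}\int a\,\eta\cdot\big(x\cdot\nabla\varphi+\tfrac12\varphi\big)=\int\frac{R^2a^3}2\big(|\eta|^2+|\p_r\varphi|^2\big)+\Big(a-\frac{R^2a^3}2\Big)\frac{|\Omega\varphi|^2}{r^2}\\
-\frac14\int\Delta a\,|\varphi|^2+O\big(\|\p\phi\|_{H^N}\mathcal R\big).
\end{multline*}
We have $R^2a^3\le a$ and $|\Delta a|\lesssim\jx^{-3}$. Hence
\[
\frac1R\int_0^T\!\!\int_{r\le R}|\eta|^2+|\nabla\varphi|^2\lesssim\sup_{[0,T]}\|\p\phi\|_{H^N}^2+\|\jx^{-\frac32}\varphi\|_{L^2_TL^2}^2+\int_0^T\|\p\phi\|_{H^N}\mathcal R\,dt .
\]
The middle term is controlled by the induction hypothesis. Multiply by $R^{-2\delta}$ and sum over dyadic $R$. This proves \eqref{Xen}.

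Lastly, \eqref{tame}, \eqref{d2}, \eqref{n2} and \eqref{v1} give
\[
\mathcal R\le\jt^{-\frac1{40}}g\,\|\jx^{-\frac34}\nabla^{\le N}\p\phi\|+A\jt^{-\frac34+3\delta}g .
\]
The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{$Z$-norm estimates and proof of the theorems}\label{Zsec}

\subsection{The estimate of $Z(t)$ for the system}

Equation \eqref{wave} has the form treated in Lemma \ref{linear}, with
\[
F_1=-v\cdot\nabla\phi,\qquad F_2=\C-v\cdot\nabla\psi .
\]

\begin{lemma}\label{source}
For $0\le T_0\le T$ and $0\le t\le T$,
\[
\|F\|_{Y([T_0,T])}\lesssim_AA^2\langle T_0\rangle^{-1/50},\qquad\|F(t)\|_{W^{7,1}}\le A\jt^{-0.52}g(t).
\]
\end{lemma}

\begin{proof}
Let $\mathcal W:=\{t\ge1,\ t/2\le r\le2t\}$. Outside $\mathcal W$ we have $\tau_+\sim\tau_-$. Thus
\[
\ZZ'[\chi]\lesssim\tau_-|\p\chi|+\mathbf 1_{\mathcal W}\,t\,|\G[\chi]| .
\]
Put $f:=\nabla^{\le1}\p\phi$. Then $|\nabla^{\le1}F_1|+|F_2|\lesssim|\nabla^{\le1}v||f|+|\C|$, and $|\C|\lesssim|\phi||\p\phi||\G|$.

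\textbf{Step 1. The cubic term.} By \eqref{d1}--\eqref{d3},
\[
\|\tau_-\C\|\lesssim A^3\jt^{-\frac32+9\delta},\qquad\|\mathbf 1_{\mathcal W}\,t\,\tau_-^{\frac12+\delta}\C\|\lesssim A^3\jt^{-1+10\delta}.
\]
We pair these with the first two norms in \eqref{free}. Both contributions are acceptable.

\textbf{Step 2. The transport terms against $\tau_-|\p\chi|$.} By \eqref{v1}, \eqref{d1} and $\tau_+\lesssim\jt\jx$,
\[
\int|\nabla^{\le1}v||f|\,\tau_-|\p\chi|\,dx\le A\jt^{-\frac1{40}+3\delta}g\,\|\jx^{-\frac34+3\delta}\p\chi\| .
\]
Now use the third norm in \eqref{free}, and note that $\frac1{40}-3\delta>\frac1{50}$.

\textbf{Step 3. The transport terms against $t|\G[\chi]|$.} The Sobolev inequality on the circle and \eqref{d1} give
\[
\int_{t/2}^{2t}\tau_-\sup_{|x|=r}|f|^2dr\lesssim t^{-1}\|\mathbf 1_{\mathcal W}\tau_-f\|\,\|\mathbf 1_{\mathcal W}\Omega^{\le1}f\|\lesssim A^2t^{-1+6\delta}.
\]
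Combining this with \eqref{v2}, we get
\[
\big\|\mathbf 1_{\mathcal W}\,t\,\tau_-^{\frac12+\delta}|\nabla^{\le1}v||f|\big\|^2\le A^3\jt^{1+8\delta-1.558}g=A^3\jt^{-0.55}g .
\]
The integral of the right side over $[T_0,T]$ is $\lesssim_AA^4\langle T_0\rangle^{-1/20}$. With \eqref{free}, this completes the bound in $Y$.

\textbf{Step 4. The bound in $W^{7,1}$.} The cubic term is covered by \eqref{n1}. By \eqref{d1}, the transport terms contribute at most a constant times $A\|\tau_+^{3\delta}\tau_-^{-1}\nabla^{\le7}v\|$. Outside $\mathcal W$ we use \eqref{v1} and
\[
\|\jx^{-3/4}\tau_+^{-1+3\delta}\|\lesssim\jt^{-3/4+3\delta}.
\]
In $\mathcal W$ we use \eqref{v2}, which bounds the norm by
\[
t^{3\delta}(At^{-1.558}g)^{1/2}=t^{-0.52}(At^{-0.512}g)^{1/2}.
\]
The last factor has norm $\lesssim_AA$ in $L^2(1,T)$.
\end{proof}

\begin{lemma}\label{criterion}
For all $M,K<\infty$ there are $T_*,K_*<\infty$, independent of $\kappa$ and $\mu$, with the following property. If $\|\U\|_\D\le M$, the solution exists on $[0,T_*]$ and $X(T_*)\le K$, then the solution is global and $X(\infty)\le K_*$.

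Moreover, if $\|\U\|_\D$ is sufficiently small, then the solution is global and $X(\infty)\lesssim\|\U\|_\D$.
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, the energy estimate and $W^{7,1}\subset H^1$,
\[
\sup_{[0,T]}Z\lesssim\|\jx^{1-\delta}\p\phi(0)\|+\|F\|_{Y([0,T])}+\|F\|_{L^1_TW^{7,1}}.
\]
Insert this in \eqref{Xen}, and split the time integrals at $T_0\in[0,T]$. On $[0,T_0]$ we apply Lemmas \ref{waveenergy} and \ref{source} with $A$ replaced by $A_0:=\|\U\|_\D+X(T_0)$. This gives a nondecreasing function $C$ such that
\be\label{apriori}
X(T)\le C(A_0)A_0+C(A)A^{3/2}\langle T_0\rangle^{-1/100}.
\ee
Put $K_*:=K+1+(M+K)\,C(M+K)$. Choose $T_*$ so large that the last term of \eqref{apriori} is at most $1$ when $T_0=T_*$ and $A\le M+2K_*$. Then for $T\ge T_*$, the bound $X(T)\le2K_*$ implies $X(T)\le K_*$. The first claim follows from Lemma \ref{local}. The second follows in the same way from \eqref{apriori} with $T_0=0$, since $X(0)\lesssim\|\U\|_\D$ for small data.
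\end{proof}

\subsection{The estimate of $Z(t)$ for large wave maps}

\begin{lemma}\label{wm}
Let $d$ be a global wave map with $(0,d_0,d_1)\in\D$. Suppose that $\sup_{t\ge0}\|\nabla_{t,x}d\|_{H^N}<\infty$ and that $d-d_*\in L^q([0,\infty);L^\infty)$ for some $2\le q<\infty$. Then $X(\infty)<\infty$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $d$. Put
\[
e:=\tfrac12|\nabla_{t,x}d|^2,\qquad\Lambda:=|\p_td|^2-|\nabla d|^2,\qquad\theta(t):=\|\tau_+^{-1}\ZZ(t)\| .
\]
The energy in $\{r\ge t+s\}$ is nonincreasing in $t$ for every $s\ge0$. With \eqref{hardy} this gives
\be\label{ext}
\|\jx^{-\delta}\ZZ(t)\|_{L^2(r\ge2t)}\lesssim1 .
\ee
In particular $\theta$ is bounded.

The function $\|d(t)-d_*\|_{L^\infty}$ is Lipschitz and lies in $L^q$, so it tends to zero. Thus for $t\ge t_1$, with $t_1$ large, $d$ takes values in a small geodesic ball about $d_*$. On this ball let
\[
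\rho:=\tfrac12\operatorname{dist}(\cdot,d_*)^2,\qquad V:=\operatorname{grad}\rho,\qquad\mathsf h:=\operatorname{Hess}\rho-\mathrm{Id}.
\]
Then $|V|^2=2\rho$, $|\mathsf h|\lesssim|V|^2$ and $\mathsf h(V,\cdot)=0$. We evaluate these quantities at $d$, so that $|V|\sim|\phi|$. Let $\p_\pm:=\p_t\pm\p_r$, let $\vartheta$ be the polar angle, and put
\[
\Xi:=\p_+d+\frac V{2r},\qquad d_\angle:=r^{-1}\p_\vartheta d .
\]
The wave map equation and $\mathsf h(V,\cdot)=0$ give
\be\label{Hdef}
(\p_t^2-\Delta)\rho=\Lambda+\mathcal H,\qquad\mathcal H=\mathsf h(\Xi,\p_-d)-\mathsf h(d_\angle,d_\angle).
\ee

\textbf{Step 1. The conformal energy.} We have $\p_te=\nabla\cdot\Pi$ and $\p_t\Pi=\nabla\cdot(\nabla d\otimes\nabla d)+\frac12\nabla\Lambda$. Together with \eqref{Hdef}, these show that $\mathcal K:=(t^2+r^2)e+2tx\cdot\Pi+t\p_t\rho-\rho$ satisfies
\[
\p_t\mathcal K=\nabla\cdot\big[(t^2+r^2)\Pi+2t(\nabla d\otimes\nabla d)x+t\Lambda x+t\nabla\rho\big]+t\mathcal H .
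\]
Moreover
\[
2\mathcal K+2\nabla\cdot(x\rho)=|Sd+V|^2+|Ld|^2+|\Omega d|^2 .
\]
Integrate the first identity over $t_1\le t\le T$ against a fixed cutoff equal to $1$ on $r\le2T$ and $0$ on $r\ge3T$. By \eqref{ext}, the cutoff errors and the term at time $t_1$ are $O(T^{2\delta})$. We bound $\|\phi(T)\|_{L^2(r\le2T)}$ by Lemma \ref{linear}, using $\|\C\|_{L^1}\lesssim\|\phi\|_{L^\infty}\theta$. With \eqref{equiv} we obtain
\be\label{conf}
\|\ZZ(T)\|_{L^2(r\le2T)}\lesssim T^\delta+\Big(\int_{t_1}^Tt\|\mathcal H\|_{L^1}dt\Big)^{1/2}+\log T\int_0^T\|\phi\|_{L^\infty}\theta\,dt .
\ee
Since $\|\mathcal H\|_{L^1}\lesssim\|\phi\|_{L^\infty}^2$, H\"older's inequality and \eqref{ext} give $\theta(t)\lesssim t^{-1/(2q)}$.

\textbf{Step 2. Improving the rate.} Suppose that $\theta(t)\lesssim t^{-\beta}$ with $0<\beta<1$. Lemma \ref{Linf}, with \eqref{ext} for $r\ge3t$, gives
\be\label{hbeta}
\|\phi(t)\|_{L^\infty}\lesssim t^{-0.45\beta}.
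\ee
Let $\mathbf D$ be the covariant derivative along $d$. We have $\mathbf D_-\p_+d=r^{-1}\p_rd+r^{-1}\mathbf D_\vartheta d_\angle$ and $\mathbf DV=(\mathrm{Id}+\mathsf h)\nabla_{t,x}d$. Hence
\[
\mathbf D_-\Xi=\frac\Xi{2r}+\frac V{4r^2}+\frac{\mathsf h\,\p_-d}{2r}+\frac{\mathbf D_\vartheta d_\angle}r,\qquad\mathbf D_\vartheta\Xi=\mathbf D_+(rd_\angle)+\tfrac12(\mathrm{Id}+\mathsf h)d_\angle .
\]
It follows that
\be\label{flux}
\p_-(r|\Xi|^2)+\p_+(r|d_\angle|^2)=2\p_\vartheta(d_\angle\cdot\Xi)+\frac{V\cdot\Xi}{2r}-2|d_\angle|^2+\mathcal H .
\ee

Fix $T\ge t_1$ and put $I:=T^{-1}\int_T^{2T}\|\mathcal H\|_{L^1}dt$. Let $\zeta$ vanish near $-\infty$, with $\zeta'(s)=\langle s\rangle^{-1}\mathbf 1_{|s|\le T/2}$. Then $0\le\zeta\lesssim\log T$. Multiply \eqref{flux} by $\zeta(r-t)$ and integrate with respect to $dr\,d\vartheta\,dt$ over $T\le t\le2T$. On the support we have $r\ge T/2$ and $|\Xi|+|d_\angle|+|V|/r\lesssim\tau_+^{-1}\ZZ$. Therefore, on $\mathcal Q:=\{T\le t\le2T,\ |r-t|\le T/2\}$,
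\[
\iint_{\mathcal Q}\tau_-^{-1}|\Xi|^2dx\,dt\lesssim(T^{-2\beta}+I)\log T .
\]
We also have
\[
\iint_{\mathcal Q}\tau_-|\p\phi|^2dx\,dt\lesssim T\int_T^{2T}\theta\,\|\p\phi\|\,dt\lesssim T^{2-\beta}.
\]

Now use \eqref{Hdef} and \eqref{hbeta}. Outside $\mathcal Q$ we have $|\mathcal H|\lesssim|\phi|^2|\p\phi|^2$ and $|\p\phi|\lesssim\tau_+^{-1}\ZZ$. So this region, and the term $\mathsf h(d_\angle,d_\angle)$ in $\mathcal Q$, contribute $O(T^{-2.9\beta})$ to $I$. For the remaining term we apply the Cauchy--Schwarz inequality and get
\[
I\lesssim T^{-2.9\beta}+T^{-1.4\beta}(T^{-2\beta}+I)^{1/2}(\log T)^{1/2}.
\]
Hence $I\lesssim T^{-2.3\beta}$. Inserting this and \eqref{hbeta} in \eqref{conf} gives
\[
\|\ZZ(T)\|_{L^2(r\le2T)}\lesssim T^\delta+T^{1-1.1\beta}.
\]
So $\beta$ may be replaced by $\min(1.1\beta,1-\delta)$. After finitely many steps the right side is $O(T^\delta)$. With \eqref{ext} we conclude that $\sup_tZ(t)<\infty$.

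\textbf{Step 3. The space-time norms.} The estimate \eqref{n2} now holds with a fixed constant in place of $A$. Since $v=0$, we have $\mathcal R\lesssim\|\C\|_{H^N}$, so $\int_0^T\mathcal R\,dt\lesssim1+X(T)$. By \eqref{Xen}, $X(T)^2\lesssim1+X(T)$.
\end{proof}

We verify the hypotheses of Lemma \ref{wm} with the following results.

\begin{theorem}[Sterbenz--Tataru]\label{ST}
The space-time norm $\mathbf S$ of \cite{ST1} satisfies $\sum_k\|P_kd\|_{\mathbf S}^2\le\|d\|_{\mathbf S}^2$ and
\[
\|P_k\nabla_{t,x}d\|_{L^\infty L^2}+2^{k/q}\|P_kd\|_{L^qL^\infty}\lesssim_q\|P_kd\|_{\mathbf S},\qquad4<q\le\infty .
\]
Finite energy wave maps into $\N$ have the following properties.
\begin{enumerate}
\item[(a)] \cite[Corollaries 1.4 and 1.6]{ST2} If the energy is less than $E_\N$, the wave map is global, keeps the regularity of its data, and has finite $\mathbf S$ norm.
\item[(b)] \cite[Theorems 1.3 and 1.5]{ST2}, see also \cite[Theorem 1.2]{LO}. For smooth data of any energy the same holds forward in time, unless a sequence of translates and dilates of $d$ converges strongly in $H^1_{\rm loc}$ to a Lorentz transform of a nonconstant finite energy harmonic map.
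\item[(c)] \cite[Theorem 4.1 and Proposition 3.9]{ST1} There is a small $\delta_0>0$ for which the following holds. Let $\Delta_0\ge\delta_0$, and let $2^{\delta_0(j-k)}c_k\le c_j\le2^{\Delta_0(k-j)}c_k$ for $j<k$. Suppose that $\|P_k\nabla_{t,x}d\|\le c_k$ for all $k$ at the initial time of an interval $I$. Suppose also that $\sup_k\|P_kd\|_{L^\infty(I\times\R^2)}$ is small enough in terms of the energy and $\Delta_0$. Then $\|P_kd\|_{\mathbf S(I)}\lesssim c_k$, with a constant independent of $I$ and $k$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{wm2}
Let $d$ be a global regular wave map with $(0,d_0,d_1)\in\D$ and finite $\mathbf S$ norm on $[0,\infty)$. Then $X(\infty)<\infty$.
\end{lemma}

\begin{proof}
We have $\|P_kd\|_{L^\infty_{t,x}}\to0$ as $|k|\to\infty$. For fixed $k$, the function $\|P_kd(t)\|_{L^\infty}$ is Lipschitz and lies in $L^5_t$, so it tends to zero as $t\to\infty$. Hence the smallness condition of Theorem \ref{ST}(c), with $\Delta_0=N+1$, holds on some interval $[t_0,\infty)$. By \eqref{finite} and \eqref{hardy}, at time $t_0$ we may take
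\[
c_k=C\min\big(2^{\delta_0k},2^{-(N+1)k}\big).
\]
Summing over $k$ gives $\nabla_{t,x}d\in L^\infty_tH^N$, and $d-d_*\in L^q_tL^\infty$ for $q>\max(4,1/\delta_0)$. Now apply Lemma \ref{wm}.
\end{proof}

For $\N=\mathbb S^1$, Theorem \ref{ST} is not needed. The angle of $d$ is then a free wave, and the bounds on $\|\p\phi\|_{H^N}$ and $Z$ follow from energy conservation and Lemma \ref{linear}(a).

\subsection{Scattering and sharp decay}

\begin{lemma}\label{asymp}
Let $(u,d)$ be a global solution with $A:=\|\U\|_\D+X(\infty)<\infty$. Then \textup{(i)--(iii)} of Theorem \ref{main} hold with $A$ in place of $\|\U\|_\D$, and with $C=C(A)$, $C'=C'(A,\kappa,\mu)$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{u1} and \eqref{d3}.

\textbf{Step 1. The wave part.} The half wave $U:=\psi-i|\nabla|\phi$ solves
\[
(\p_t+i|\nabla|)U=F_2-i|\nabla|F_1 .
\]
By Lemma \ref{source} the right side lies in $L^1_tL^2$. So there is a free wave $\phi_\infty$ with $\|\p\phi-\nabla_{t,x}\phi_\infty\|\to0$. By \eqref{d2} and \eqref{d3}, $\|\nabla_{t,x}d-\Psi'(0)\p\phi\|\to0$. Interpolation with the $H^N$ bound gives (ii), with $d_\infty=\Psi'(0)\phi_\infty$.

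With $k_+=\max(k,0)$, the dispersive estimate gives
\[
\|e^{it|\nabla|}P_kf\|_{L^\infty}\lesssim2^{3k/2+k_+/2}\jt^{-1/2}\|P_kf\|_{L^1}.
\]
By the chain rule, $\|P_kU(0)\|_{L^1}\lesssim_A2^{-k-5k_+}(A+M_1)$. Summing over $k$ and using Lemma \ref{source}, we get
\[
\|\p\phi(t)\|_{W^{3,\infty}}\lesssim_A\frac{A+M_1}{\jt^{1/2}}+\int_0^t\langle t-s\rangle^{-\frac12}\langle s\rangle^{-0.52}g(s)\,ds\lesssim_A\frac{A+M_1}{\jt^{1/2}} .
\]
This gives the bound for $d$ in (iii).

\textbf{Step 2. The velocity.} Constants may now depend on $A,\kappa,\mu$. By \eqref{u2} and \eqref{interp},
\be\label{u4}
\|\jx^{b-\delta}\nabla^{\le10}u\|+\jt^{1/4}\|u\|_{H^N}+\|\jx^b\nabla u\|_{L^2_tL^2}\lesssim A .
\ee
On planar divergence free fields, $-\sigma\PP\nabla\cdot\nu(d_*)\DD$ is a real scalar Fourier multiplier $\lambda(\xi)\gtrsim|\xi|^2$, by \eqref{coer}. By \eqref{meq}, $m=u+\kappa W$ solves $\p_tm+\lambda(D)m=\PP(\nabla\cdot H+f)$, where
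\[
H=\sigma(\nu(d)-\nu(d_*))\DD u-\sigma\kappa\,\nu(d_*)\DD W-\kappa u\otimes u,\qquad f=-\kappa^2J_0u^\perp .
\]
By \eqref{n1} and \eqref{u4}, $\|f\|_{L^1\cap H^5}\lesssim A\jt^{-3/2}$. By H\"older's inequality,
\[
\|\widehat H\|_{L^\infty}\lesssim\|\phi\|_{L^{16/7}}\|\jx^b\nabla u\|+\|J_0\|_{L^1}+\|u\|^2,\qquad\text{so}\qquad\int_0^t\|\widehat H\|_{L^\infty}ds\lesssim A\jt^{1/2}.
\]
To bound the first term of $H$ in $H^6$, treat $r\le t/2$ and $r\ge t/2$ separately, using \eqref{d2}, \eqref{d3} and \eqref{u4}. With \eqref{Wb} this gives
\[
\|H\|_{H^6}\lesssim A\jt^{-6/5}+\jt^{-1/4}\|u\|_{L^\infty}.
\]
For $t\ge2$, Duhamel's formula gives
\begin{multline*}
\|\langle\xi\rangle^3\widehat m(t)\|_{L^1}\lesssim t^{-1}\|\widehat m(0)\|_{L^\infty}+\int_0^{t/2}\big(t^{-\frac32}\|\widehat H\|_{L^\infty}+t^{-1}\|f\|_{L^1}\big)ds\\
+\int_{t/2}^t\big(\langle t-s\rangle^{-1}\|H\|_{H^6}+\langle t-s\rangle^{-\frac12}\|f\|_{H^5}\big)ds .
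\end{multline*}
Here $\|\widehat m(0)\|_{L^\infty}\lesssim A+M_1$. By \eqref{WL2} and \eqref{Wb}, $\|W\|_{W^{3,\infty}}\lesssim\|W\|_{L^4}+\|\nabla W\|_{H^4}\lesssim A\jt^{-6/5}$. Altogether,
\[
\|u(t)\|_{W^{3,\infty}}\lesssim(A+M_1)t^{-1}+t^{-1/5}\sup_{[t/2,t]}\|u\|_{L^\infty}.
\]
Starting from $\|u\|_{W^{3,\infty}}\lesssim A$, five applications of this inequality give the bound for $u$ in (iii).
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find $\epsilon>0$ and $K<\infty$ such that \eqref{hyp} implies global existence and $X(\infty)\le K$. Indeed, the last part of Lemma \ref{criterion} then gives $X(\infty)\le C\|\U\|_\D$, and Lemma \ref{asymp} applies.

Suppose that there are no such $\epsilon,K$. Then there are $\U_n,\kappa_n,\mu_n$ with
\[
\|\U_n\|_\D\le M,\qquad\E(\U_n)\le E,\qquad\frac{\kappa_n}{\mu_n}\E(\U_n)\to0,
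\]
whose solutions either are not global or have $X_n(\infty)>n$. By Rellich's theorem and the weighted bound, a subsequence of $\U_n$ converges to some $\U\in\D$ in the sense of Lemma \ref{local}, and $\E(\U)\le E$. After passing to a further subsequence, one of two cases occurs.

\emph{Case 1: $\kappa_n/\mu_n\to0$.} By Theorem \ref{ST}(a) and Lemma \ref{wm2}, the wave map with data $(d_0,d_1)$ is global and has $X(\infty)<\infty$.

\emph{Case 2: $(\kappa_n,\mu_n)$ converges in $(0,1]\times[1,\infty)$.} Then $\E(\U)=0$, so the limit solution has $d\equiv d_*$. It is global by Lemma \ref{local}, and $X(\infty)=0$.

In either case let $T_*,K_*$ be given by Lemma \ref{criterion} for $M$ and $X(\infty)+1$. By Lemma \ref{local}, for large $n$ the $n$-th solution exists on $[0,T_*]$ and $X_n(T_*)\le X(\infty)+1$. It is therefore global, with $X_n(\infty)\le K_*$. This is a contradiction.
\end{proof}

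\begin{proof}[Proof of Theorem \ref{main2}]
Let $\bar d$ be the radial wave map with data $(\bar d_0,\bar d_1)$; for the regularity of such maps see Struwe \cite{Struwe}. It satisfies $\p_1\bar d\wedge\p_2\bar d=0$ in $\bigwedge^2\R^n$. This property is preserved by translations, dilations and strong $H^1_{\rm loc}$ limits. A nonconstant finite energy harmonic map is weakly conformal \cite{SU}, so neither it nor its Lorentz transforms have this property. By Theorem \ref{ST}(b) and Lemma \ref{wm2}, $\bar d$ is global and has $X(\infty)<\infty$.

Let $\bar u:=e^{\sigma t\Delta}\bar u_0$. It is azimuthal, so $\bar u\cdot\nabla$ annihilates radial functions. The fields $\bar u\cdot\nabla\bar u$ and $\nabla\cdot(\nabla\bar d\otimes\nabla\bar d)$ have the form $c(t,r)x$, so they are gradients. Hence $(\bar u,\bar d)$ is a global solution of \eqref{sys} with $X(\infty)<\infty$. By Lemma \ref{local}(a) and Lemma \ref{criterion}, all data close enough to $\bar\U$ have global solutions with $X(\infty)$ uniformly bounded. Lemma \ref{asymp} completes the proof.
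\end{proof}

\begin{thebibliography}{99}

\bibitem{A01} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001).

\bibitem{A09} S. Alinhac, Stability of large solutions to quasilinear wave equations, \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CW} Y. Cai and W. Wang, Global well-posedness for the three dimensional simplified inertial Ericksen--Leslie systems near equilibrium, \emph{J. Funct. Anal.} 279 (2020); arXiv:1801.01732.

\bibitem{DR} M. Dafermos and I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010.

\bibitem{HJLZ} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, Small data global regularity for the 3-D Ericksen--Leslie hyperbolic liquid crystal model without kinematic transport, \emph{SIAM J. Math. Anal.} 53 (2021), 530--573.

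\bibitem{HJZ} J. Huang, N. Jiang and L. Zhao, Almost global well-posedness of Ericksen--Leslie's hyperbolic liquid crystal model for small data in two dimensions, \emph{J. Funct. Anal.} 288 (2025), 110858.

\bibitem{JL} N. Jiang and Y.-L. Luo, On well-posedness of Ericksen--Leslie's hyperbolic incompressible liquid crystal model, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1709.06370.

\bibitem{JL2} N. Jiang and Y.-L. Luo, The zero inertia limit of Ericksen--Leslie's model for liquid crystals, arXiv:1905.04745.

\bibitem{Kl} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985).

\bibitem{LO} A. Lawrie and S.-J. Oh, A refined threshold theorem for $(1+2)$-dimensional wave maps into surfaces, \emph{Comm. Math. Phys.} 342 (2016); arXiv:1502.03435.

\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, \emph{SIAM J. Math. Anal.} 38 (2006).

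\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of 2-spheres, \emph{Ann. of Math.} 113 (1981).

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{ST1} J. Sterbenz and D. Tataru, Energy dispersed large data wave maps in $2+1$ dimensions, \emph{Comm. Math. Phys.} 298 (2010); arXiv:0906.3384.

\bibitem{ST2} J. Sterbenz and D. Tataru, Regularity of wave-maps in dimension $2+1$, \emph{Comm. Math. Phys.} 298 (2010); arXiv:0907.3148.

\bibitem{Struwe} M. Struwe, Radially symmetric wave maps from $(1+2)$-dimensional Minkowski space to general targets, \emph{Calc. Var. Partial Differential Equations} 16 (2003).

\bibitem{Wang} X. Wang, Global solution of 2D hyperbolic liquid crystal system for small initial data, arXiv:2403.18385.

\bibitem{Wong} W. W. Y. Wong, Small data global existence and decay for two dimensional wave maps, arXiv:1712.07684.

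\end{thebibliography}

\end{document}
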